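\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{obs}[lemma]{Observation}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{RedRule}{Reduction Rule}

\title{A Kernel in One Sweep: On Out-Trees With Many Leaves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In {\sc Rooted $k$-Leaf Out-Branching} we ask whether a digraph has a spanning out-tree with a prescribed root and at least $k$ leaves. Fernau, Fomin, Lokshtanov, Raible, Saurabh and Villanger proved that this problem and its non-spanning version have cubic kernels. They also proved that the two unrooted problems have no polynomial kernels unless the polynomial hierarchy collapses. We give short proofs of both results.

Our kernel has fewer than $12k^3$ vertices and $30k^3$ arcs. It uses essentially the reduction rules of Daligault and Thomass\'e, but their extremal theorems are replaced by one greedy sweep along a path of a BFS-tree. The lower bound for both unrooted problems follows from a single composition of {\sc Vertex Cover} instances.
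\end{abstract}

\section{Introduction}

Kernelization measures how far an instance of a hard problem can be shrunk in polynomial time. A \emph{kernel} for a parameterized problem is a polynomial time algorithm that turns an instance $(I,k)$ into an equivalent one whose size and parameter are bounded by a function of $k$. The kernel is \emph{polynomial} if this function is. A weaker form of preprocessing is allowed to output many small instances instead of one. The first problems known to separate the two notions concern directed trees with many leaves.

An \emph{out-tree} in a digraph $D$ is a rooted subtree with all arcs directed away from the root, and its \emph{leaves} are the vertices without children. An \emph{out-branching} is an out-tree containing every vertex of $D$. The problems {\sc $k$-Leaf Out-Tree} and {\sc $k$-Leaf Out-Branching} ask for such a tree with at least $k$ leaves. In their {\sc Rooted} versions the root $r$ is prescribed.

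Alon et al.~\cite{Alon}, Bonsma and Dorn~\cite{BD} and Kneis et al.~\cite{KLR} gave parameterized algorithms for these problems. Fernau et al.~\cite{FFLRSV} obtained $O(k^3)$ kernels for the rooted problems, and ruled out polynomial kernels for the unrooted ones unless $\mathrm{PH}=\Sigma_3^p$. Daligault and Thomass\'e~\cite{DT} then found simpler reduction rules and a kernel with $O(k^2)$ vertices. Theirs is the simplest earlier proof of a polynomial kernel that we know of. Later results include a linear kernel for digraphs excluding a fixed minor~\cite{BKPS} and a $(1+\varepsilon)$-approximate kernel with $O(k/\varepsilon)$ vertices~\cite{KPSXZ}.

In both \cite{FFLRSV} and \cite{DT}, the hard part is to show that a reduced no-instance consists mostly of paths that can be traversed in both directions. The proof in \cite{FFLRSV} combines an interval covering argument with a detailed study of ``nice forests'' having the most leaves. The proof in \cite{DT} constructs a directed $s$--$t$ numbering and proves a leaf bound for acyclic digraphs through vertex covers. It then applies this bound twice, the second time to ``transverse'' arcs selected from a planar drawing of a spanning tree.

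\medskip\noindent\textbf{Our contribution.}
We prove the kernel theorem of \cite{FFLRSV} without any of these tools; see Table~\ref{tab}. Take an unbranched path of a BFS-tree, and call one of its vertices \emph{special} if it has an in-neighbor that is not next to it on the path. If $D$ has no cutvertex, some out-branching reaches the path ``backwards''. We sweep once along the path and let each special vertex adopt its successor when this creates a branching. Afterwards every special vertex but the last is a leaf, a branching vertex, or the successor of a branching vertex. So the path has fewer than $3k$ special vertices (Lemma~\ref{lem:sweep}), and the kernel follows by counting. We obtain the cubic bound of \cite{FFLRSV}, for arcs as well as vertices, but not the quadratic bound of \cite{DT}.

\begin{table}[t]
\centering
\begin{tabular}{|l|c|p{7.6cm}|}
\hline
 & Vertices & Tools used to bound a reduced no-instance\\
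\hline\hline
Fernau et al.~\cite{FFLRSV} & $1540k^3$ & BFS-tree, interval covers, structure of nice forests with the most leaves\\
\hline
Daligault, Thomass\'e~\cite{DT} & $90k^2$ & $s$--$t$ numbering, vertex cover bound, leaf bound for acyclic digraphs, transverse arcs\\
\hline
This paper & $12k^3$ & BFS-tree, greedy sweep\\
\hline
\end{tabular}
\caption{Three proofs of a polynomial kernel.}\label{tab}
\end{table}

Several ingredients are borrowed. The bypass operation, Rules~\ref{r:cut} and~\ref{r:arc}, Lemma~\ref{lem:indeg} and the plan of counting arcs into special vertices come from \cite{DT}. Rule~\ref{r:two} is a variant of the bipath rule there. Cutting a BFS-tree into paths comes from \cite{FFLRSV}. Our Lemma~\ref{lem:remove} is a version of their Lemma~4.1, and the arc exchange made by the sweep occurs in their analysis of nice forests. What is new is the sweep and its count, which make the remaining structure theory unnecessary. Everything needed for the kernel is proved below.

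We also shorten the proof of the lower bound. We keep the ring of ``willow'' gadgets from \cite{FFLRSV}, but build it directly from {\sc Vertex Cover} instances, in the cross-composition framework of Bodlaender et al.~\cite{BJK}. This avoids the detour through the rooted kernel and treats out-trees and out-branchings together.

\section{Preliminaries}

A digraph $D$ has vertex set $V(D)$ and arc set $A(D)$. There are no loops or parallel arcs, but $uv$ and $vu$ may both be arcs. A \emph{neighbor} of $v$ is a vertex that is an in-neighbor of $v$, an out-neighbor of $v$, or both. Paths are directed and do not repeat vertices. We call $D$ \emph{$r$-connected} if every vertex is reachable from $r$. In that case a vertex $v\ne r$ is a \emph{cutvertex} if $D-v$ is not $r$-connected.

An $r$-out-tree or $r$-out-branching is one with root $r$. A vertex of an out-tree is \emph{branching} if it has at least two children. An out-tree has fewer branching vertices than leaves. A \emph{BFS-tree} is an $r$-out-branching in which the depth of each vertex is its distance from $r$ in $D$. Hence no arc of $D$ increases the depth by more than one.

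It is convenient to work with sets of leaves rather than with trees.

\begin{definition}
A set $L\subseteq V(D)\setminus\{r\}$ is \emph{free} if for every $v\in L$ there is a path from $r$ to $v$ containing no other vertex of $L$. Such a path is a \emph{witness} for $v$.
\end{definition}

\begin{lemma}\label{lem:free}
Let $D$ be $r$-connected and $k\ge2$. The following are equivalent:
{\rm(a)} $D$ has a free set of size at least $k$;
{\rm(b)} $D$ has an $r$-out-tree with at least $k$ leaves;
{\rm(c)} $D$ has an $r$-out-branching with at least $k$ leaves.
\end{lemma}
\begin{proof}
Given a free set $L$, take the union of one witness for each of its vertices. This digraph is $r$-connected and the vertices of $L$ have out-degree zero in it, so any BFS-tree of it gives (b). To get (c) from (b), as in \cite{KLR}, repeatedly add an arc from the tree to a new vertex. Each step creates one leaf and destroys at most one. Finally, the leaves of the tree in (c) form a free set.
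\end{proof}

\section{Reduction Rules for the Rooted Problems}\label{sec:rules}

In this section $D$ is $r$-connected. A rule is \emph{safe} if it preserves $r$-connectivity and the maximum size of a free set. To \emph{bypass} a vertex $v\neq r$, delete it and add the arc $xy$, if absent, for every in-neighbor $x$ and out-neighbor $y\ne x$ of $v$.

\begin{obs}\label{obs:bypass}
If some maximum free set avoids $v\neq r$, then bypassing $v$ is safe.
\end{obs}
\begin{proof}
A path of $D$ whose ends differ from $v$ becomes a path of the new digraph when $v$ is skipped. A path of the new digraph becomes a walk of $D$ when $v$ is inserted into each new arc. So the new digraph is $r$-connected, and its free sets are exactly the free sets of $D$ that avoid $v$.
\end{proof}

\begin{RedRule}\label{r:cut}{\rm[Cutvertex Rule]}
If $v$ is a cutvertex, bypass $v$.
\end{RedRule}

\begin{RedRule}\label{r:two}{\rm[Two Neighbors Rule]}
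If $v\ne r$ and every in-neighbor of $v$ is different from $r$ and has at most two neighbors, bypass $v$.
\end{RedRule}

\begin{lemma}
Reduction Rules~\ref{r:cut} and~\ref{r:two} are safe.
\end{lemma}
\begin{proof}
Let $L$ be a free set containing $v$. By Observation~\ref{obs:bypass} it suffices to exchange $v$ for a vertex outside $L$ so that the set stays free. Note that the witnesses for the vertices of $L\setminus\{v\}$ avoid $v$.

For Rule~\ref{r:cut}, take a path from $r$ to a vertex that is unreachable in $D-v$, and let $w$ follow $v$ on it. Every path from $r$ to $w$ contains $v$. So $w\notin L$, and the witnesses for $L\setminus\{v\}$ avoid $w$. Exchange $v$ for $w$, extending the witness for $v$ by the arc $vw$.

For Rule~\ref{r:two}, let $u$ precede $v$ on its witness. Then $u\notin L\cup\{r\}$. A witness for a vertex of $L\setminus\{v\}$ cannot pass through $u$, since $u$ has at most one neighbor besides $v$. Exchange $v$ for $u$, dropping the last arc of the witness for $v$.
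\end{proof}

\begin{RedRule}\label{r:arc}{\rm[Redundant Arc Rule]}
If $uv\in A(D)$ and every path from $r$ to $u$ contains an in-neighbor of $v$ other than $u$, delete the arc $uv$.
\end{RedRule}

\begin{lemma}
Reduction Rule~\ref{r:arc} is safe.
\end{lemma}
\begin{proof}
A path from $r$ that uses $uv$ visits another in-neighbor $x$ of $v$ before $u$, and can be shortened using $xv$. Hence neither reachability nor the family of free sets changes.
\end{proof}

We call $D$ \emph{reduced} if it is $r$-connected and no rule applies. Each rule can be tested by counting neighbors or by reachability computations. On an $n$-vertex digraph there are fewer than $n$ bypasses, and at most $n^2$ arc deletions in a row. So a reduced digraph is reached in polynomial time.

\section{Polynomial Kernel: The Size of a Reduced No-instance}

Let $k\ge 2$, and let $D$ be a reduced digraph in which every $r$-out-branching has at most $k-1$ leaves. Fix a BFS-tree $T$, and let $K$ consist of $r$, the leaves of $T$ and the branching vertices of $T$. Then $|K|\le 1+(k-1)+(k-2)=2(k-1)$. The components of $T-K$ are paths, which we call \emph{segments}. The last vertex of a segment has its child in $K$, so there are at most $2(k-1)$ segments.

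\begin{definition}
A vertex $v$ of a segment $P$ is \emph{plain} if each of its in-neighbors in $D$ is the predecessor or the successor of $v$ on $P$. The other vertices of $P$ are \emph{special}.
\end{definition}

We count the special vertices in Section~\ref{sec:special} and the plain ones in Section~\ref{sec:plain}.

\subsection{Bounding the Number of Special Vertices: A Sweep along a Path}\label{sec:special}

Fix a segment $P=p_1p_2\ldots p_l$.

\begin{obs}\label{obs:in}
If $p_i$ is plain, then $1<i<l$ and its in-neighbors are exactly $p_{i-1}$ and $p_{i+1}$. If $p_i$ is special, then it has an in-neighbor outside $P$ or an in-neighbor $p_j$ with $j\ge i+2$.
\end{obs}
\begin{proof}
The vertex $p_1$ is special because of its parent in $T$. For $i>1$, the vertex $p_i$ has an in-neighbor besides $p_{i-1}$, as $p_{i-1}$ is not a cutvertex. This gives the first statement. The second holds because $T$ is a BFS-tree, so there is no arc $p_jp_i$ with $j\le i-2$.
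\end{proof}

\begin{lemma}\label{lem:remove}
The digraph $D-V(P)$ is $r$-connected.
\end{lemma}
\begin{proof}
The forest $T-V(P)$ consists of an out-tree $T_1$ rooted at $r$ and an out-tree $T_2$ rooted at the child of $p_l$. As $p_l$ is not a cutvertex, some arc enters $V(T_2)$ from a vertex other than $p_l$. Its tail is not any $p_i$ with $i<l$, since the arc would increase the depth by at least two. So its tail lies in $T_1$.

This argument applies in particular to a path from $r$ to the root of $T_2$ in $D-p_l$, at the last arc by which it enters $V(T_2)$. Following $T_1$ to the tail of that arc and then following the path, we reach the root of $T_2$ while avoiding $P$. From there we reach all of $T_2$.
\end{proof}

\begin{lemma}\label{lem:sweep}
The segment $P$ has at most $3k-4$ special vertices.
\end{lemma}
\begin{proof}
For plain $p_i$ put $f(p_i)=p_{i+1}$. For special $p_i$ let $f(p_i)$ be an in-neighbor as in Observation~\ref{obs:in}. Take an $r$-out-branching of $D-V(P)$, which exists by Lemma~\ref{lem:remove}, and give each $p_i$ the parent $f(p_i)$. Now perform the following step for $i=1,\ldots,l-1$, in this order.
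\begin{quote}
If $p_i$ is special, has not been adopted, and currently has a child, then $p_i$ \emph{adopts} $p_{i+1}$: the parent of $p_{i+1}$ is changed from $f(p_{i+1})$ to $p_i$.
\end{quote}

The result $F$ is an $r$-out-branching of $D$. Indeed, if a vertex of $P$ is not adopted, then its parent is later on $P$ or outside $P$. If $p_{i+1}$ is adopted, then its grandparent is $f(p_i)$, which is later than $p_{i+1}$ or outside $P$ because $p_i$ is special. So following parents from any vertex of $P$ leads out of $P$, and then to $r$.

Step $j$ affects only the children of $p_j$ and of $f(p_{j+1})$, and neither of these is a vertex $p_i$ with $i<j$. So the children of $p_i$ do not change after step $i$. Hence every special $p_i$ with $i<l$ is of one of three kinds.
\begin{itemize}
\setlength{\itemsep}{-2pt}
\item It adopts $p_{i+1}$. Then it is branching in $F$, so there are at most $k-2$ such vertices.
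\item It is adopted by $p_{i-1}$. By the previous item there are at most $k-2$ such vertices.
\item It has no child at step $i$. Then it is a leaf of $F$, so there are at most $k-1$ such vertices.
\end{itemize}
Together with $p_l$, this gives at most $3k-4$ special vertices.
\end{proof}

\subsection{Bounding the Number of Plain Vertices}\label{sec:plain}

\begin{lemma}\label{lem:indeg}
Every vertex $v$ of $D$ has in-degree at most $k-1$.
\end{lemma}
\begin{proof}
As Rule~\ref{r:arc} does not apply, each in-neighbor of $v$ is reached from $r$ by a path avoiding the other in-neighbors. So either $r$ is the only in-neighbor of $v$, or the in-neighbors form a free set. In the latter case apply Lemma~\ref{lem:free}.
\end{proof}

\begin{lemma}\label{lem:size}
The digraph $D$ has fewer than $12k^3$ vertices and fewer than $30k^3$ arcs.
\end{lemma}
\begin{proof}
Let $S$ consist of $K$ and all special vertices. By Lemma~\ref{lem:sweep},
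\[
|S|\le 2(k-1)+2(k-1)(3k-4)=6(k-1)^2 .
\]
Let $W$ consist of the vertices of $S$ and their in-neighbors. By Lemma~\ref{lem:indeg}, $|W|\le k|S|$.

A vertex outside $W$ is plain and has only plain out-neighbors, so its only neighbors are the two vertices next to it on its segment. Since Rule~\ref{r:two} applies to no plain vertex, every plain vertex is next to a vertex of $W$ on its segment. So there are at most $2|W|\le 2k|S|$ plain vertices, each of in-degree two. Therefore
\[
|V(D)|\le (2k+1)|S|<12k^3
\qquad\text{and}\qquad
|A(D)|\le (k-1)|S|+4k|S|<30k^3. \qedhere
\]
\end{proof}

\begin{theorem}\label{thm:kernel}
{\sc Rooted $k$-Leaf Out-Branching} and {\sc Rooted $k$-Leaf Out-Tree} have kernels with $O(k^3)$ vertices and arcs.
\end{theorem}
\begin{proof}
If some vertices are unreachable from $r$, answer {\sc No} for the first problem, and delete them for the second. If now $k\le1$, answer {\sc Yes}. Otherwise, by Lemma~\ref{lem:free}, both problems ask for a free set of size at least $k$. Apply the rules of Section~\ref{sec:rules} exhaustively, which preserves the answer. If the reduced digraph violates a bound of Lemma~\ref{lem:size}, answer {\sc Yes}. Otherwise output it, with the same $r$ and $k$. As usual, an answer is given by outputting a fixed instance with that answer.
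\end{proof}

Applying Theorem~\ref{thm:kernel} with each of the $n$ vertices as the root reduces either unrooted problem to $n$ independent rooted instances of size $O(k^3)$. The input is a yes-instance exactly when one of them is.

\section{Kernelization Lower Bounds}

We now show that these $n$ instances are unlikely to be replaceable by a single small one. We use the following general framework, which builds on \cite{BDFH,FS}.

\begin{definition}[\cite{BJK}]
An equivalence relation on strings is \emph{polynomial} if it is decidable in polynomial time and divides the strings of length at most $s$ into $s^{O(1)}$ classes. A language $\Lambda$ \emph{cross-composes} into a parameterized problem $\Pi$ if, for some polynomial equivalence relation, there is a polynomial time algorithm that maps equivalent strings $x_1,\ldots,x_t$ to an instance $(y,k)$ such that
\begin{itemize}
\setlength{\itemsep}{-2pt}
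\item $k$ is bounded by a polynomial in $\max_j|x_j|+\log t$, and
\item $(y,k)\in\Pi$ if and only if $x_j\in\Lambda$ for some $j$.
\end{itemize}
\end{definition}

\begin{theorem}[\cite{BJK}]\label{thm:bjk}
If an {\rm NP}-hard language cross-composes into $\Pi$ and $\Pi$ has a polynomial kernel, then $\mathrm{NP}\subseteq\mathrm{coNP/poly}$, and hence $\mathrm{PH}=\Sigma_3^p$.
\end{theorem}

\begin{theorem}
Neither {\sc $k$-Leaf Out-Branching} nor {\sc $k$-Leaf Out-Tree} has a polynomial kernel unless $\mathrm{PH}=\Sigma_3^p$.
\end{theorem}
\begin{proof}
We cross-compose from the NP-hard {\sc Vertex Cover} problem~\cite{Karp}: given a graph $G$ and an integer $0\le b\le|V(G)|$, is there a set of at most $b$ vertices meeting all edges? Two instances are equivalent if they have the same number $n$ of vertices, the same number $m$ of edges and the same $b$. Malformed strings form one more class, on which we output a fixed no-instance. Let $(G_1,b),\ldots,(G_t,b)$ be equivalent instances on disjoint graphs $G_j=(V_j,E_j)$. Repeating an instance if necessary, assume $t\ge2$. Indices $j$ are taken modulo $t$.

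\emph{Block} $j$ is a sequence of vertices: first the elements of $E_j$, then those of $V_j$, and last a new vertex $z_j$. Let $C$ be the directed cycle running through blocks $1,\ldots,t$ in order. The digraph $D$ is obtained from $C$ by adding, for each $j$, an arc from $z_j$ to every $v\in V_j$ and an arc from every $v\in V_j$ to each edge of $E_j$ incident with $v$. Thus every added arc points backwards inside a block. Put $k=m+n+1-b$. As $D$ is strongly connected, the two problems have the same answer on $(D,k)$, by Lemma~\ref{lem:free} if $k\geq2$ and trivially if $k=1$. By Theorem~\ref{thm:bjk} it remains to show that $D$ has an out-branching with at least $k$ leaves if and only if some $G_j$ has a vertex cover of size at most $b$.

Let $U$ be such a cover of $G_j$. Take the path of $C$ from $z_j$ to $z_{j-1}$, make each vertex of $V_j$ a child of $z_j$, and make each edge of $E_j$ a child of one of its ends in $U$. In this out-branching all vertices of $E_j\cup(V_j\setminus U)\cup\{z_{j-1}\}$ are leaves, and there are at least $k$ of them.

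Conversely, take an out-branching with at least $k$ leaves, whose root is in block $j$, say. List the vertices along $C$ as $w_1,\ldots,w_N$, starting with the first vertex of block $j$, so that $w_N=z_{j-1}$. Let $w_q$ be the root. For $q\le i<N$, the only arc leaving $\{w_1,\ldots,w_i\}$ is $w_iw_{i+1}$, so $w_i$ is not a leaf. Hence all leaves lie in $X=E_j\cup V_j\cup\{z_{j-1}\}$. As $|X|=k+b$, the set $Y$ of non-leaves in $X$ has size at most $b$.

If the root is in $E_j$, then $V_j\subseteq Y$, and $V_j$ is the required cover. Otherwise every $e\in E_j$ has a parent in $Y$, which is an end of $e$ or the predecessor of $e$ on $C$. Take $Y\cap V_j$, and for each vertex of $Y\setminus V_j$ whose successor on $C$ is some $e\in E_j$, add one end of $e$. This is a vertex cover of $G_j$ of size at most $|Y|\le b$.
\end{proof}

\section{Conclusion and Discussions}

The cubic kernel for the rooted problems needs only three reduction rules, a BFS-tree and a greedy sweep. One composition then separates many-to-one kernelization from Turing kernelization, unless the polynomial hierarchy collapses. We end with two questions.
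\begin{itemize}
\setlength{\itemsep}{-2pt}
\item We lose a factor of $k$ against \cite{DT} because each segment is swept in its own out-branching. Is there an equally short argument that treats all segments at once?
\item Does {\sc Rooted $k$-Leaf Out-Branching} have an exact kernel with $O(k)$ vertices, as asked in \cite{DT}?
\end{itemize}

\begin{thebibliography}{99}
\setlength{\itemsep}{0pt}

\bibitem{Alon}
N.~Alon, F.~V. Fomin, G.~Gutin, M.~Krivelevich and S.~Saurabh.
Spanning directed trees with many leaves.
\emph{SIAM J. Discrete Math.}, 23(1):466--476, 2009.

\bibitem{BDFH}
H.~L. Bodlaender, R.~G. Downey, M.~R. Fellows and D.~Hermelin.
On problems without polynomial kernels.
In \emph{ICALP 2008}, pages 563--574.

\bibitem{BJK}
H.~L. Bodlaender, B.~M.~P. Jansen and S.~Kratsch.
Kernelization lower bounds by cross-composition.
\emph{SIAM J. Discrete Math.}, 28(1):277--305, 2014.
See Definitions~8 and~9 and Corollary~2 of arXiv:1206.5941.

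\bibitem{BKPS}
M.~Bonamy, {\L}.~Kowalik, M.~Pilipczuk and A.~Soca{\l}a.
Linear kernels for outbranching problems in sparse digraphs.
arXiv:1509.01675, 2015.

\bibitem{BD}
P.~Bonsma and F.~Dorn.
Tight bounds and faster algorithms for directed max-leaf problems.
arXiv:0804.2032, 2008.

\bibitem{DT}
J.~Daligault and S.~Thomass\'e.
On finding directed trees with many leaves.
In \emph{IWPEC 2009}, pages 86--97. arXiv:0904.2658.

\bibitem{FFLRSV}
H.~Fernau, F.~V. Fomin, D.~Lokshtanov, D.~Raible, S.~Saurabh and Y.~Villanger.
Kernel(s) for problems with no kernel: On out-trees with many leaves.
arXiv:0810.4796, 2008. Also in \emph{STACS 2009} and \emph{ACM Trans. Algorithms}, 8(4), 2012.
Lemma numbers refer to the arXiv version.

\bibitem{FS}
L.~Fortnow and R.~Santhanam.
Infeasibility of instance compression and succinct PCPs for NP.
\emph{J. Comput. Syst. Sci.}, 77(1):91--106, 2011.

\bibitem{Karp}
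R.~M. Karp.
Reducibility among combinatorial problems.
In \emph{Complexity of Computer Computations}, pages 85--103. Plenum Press, 1972.

\bibitem{KLR}
J.~Kneis, A.~Langer and P.~Rossmanith.
A new algorithm for finding trees with many leaves.
In \emph{ISAAC 2008}, pages 270--281.

\bibitem{KPSXZ}
M.~Kundu, F.~Panolan, S.~Saurabh, J.~Xue and M.~Zehavi.
After ETH: Foundations of subexponential parameterized algorithms.
arXiv:2612.03668, 2026.

\end{thebibliography}

\end{document}
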